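\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Many Moduli and the Monopole Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any number of massive moduli, released from rest at a total distance of $R$
reduced Planck masses from their minimum, multiply the comoving energy of a
universe without radiation by a factor between $e^{3R^2/8}$ and
$e^{3R^2/4}$. Both exponents are optimal. With radiation and decays included,
it follows that no choice of masses or lifetimes removes the overclosure bound
on the initial monopole density if $R<4.3$, and that moduli which reheat the
universe to $10$~MeV remove it if $R>6.7$.
\end{abstract}

\maketitle

\section{Introduction}

A string compactification can have tens or hundreds of moduli. They couple to
light fields with gravitational strength, and the early universe is expected
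to leave each of them about a Planck distance away from its final
vacuum~\cite{coughlan,drt}. A modulus stays there until the expansion rate
drops to its mass. It then oscillates, and much later it decays.

Monopoles form in a phase transition which leaves a vacuum manifold with
nontrivial second homotopy group~\cite{kibble}. Annihilation removes too few
of them~\cite{preskill}, and the survivors redshift as non-relativistic (NR)
matter. Their energy density $\rho_m$ cannot exceed that of the dark
matter~\cite{planck}, so in terms of the entropy density $s$,
\begin{equation}
 \rho_m/s\le0.44~{\rm eV}. \label{obs}
\end{equation}
This limits their initial density to far less than grand unified theories
predict, and hidden sector monopoles meet the same difficulty~\cite{lmw}.
Everything below holds equally for any other stable NR relic.

Some remedies destroy the monopoles~\cite{lp,dlv}. Others dilute them, by
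inflation~\cite{guth,rt,ls} or by late entropy production, as was also
proposed for axions~\cite{lsss,bd}. Brustein and Maor~\cite{bm} studied
dilution by oscillating moduli. They estimated that a modulus of mass $m$
replaces $x=\frac32\ln(2m_p/m)$ efolds of volume expansion, where $m_p$ is the
Planck mass, and they added the efolds of different moduli. Their estimate
exceeded their numerical values by $33$--$87\%$.

The case of one modulus is well understood. Its entropy release follows from
the formula of Scherrer and Turner~\cite{st}, and its effect on monopoles was
worked out in~\cite{go}. Several moduli have been treated with sudden decays,
approximating the epoch after the first oscillation as matter dominated
(MD)~\cite{akbksw,adgmm}. In that approximation the monopole share of the
energy stays constant. The share is known to fall in two special regimes:
slow-roll inflation with many fields~\cite{ps,nflation}, and the scaling
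solutions of a tower of scalars~\cite{stasis}. We know of no result for a
general spectrum.

How much dilution must a given set of moduli supply, and how much can it
supply at most?

We show that both questions are answered by the total initial displacement
$R$, defined by $R^2=\sum_i\phi_{i0}^2$ in units in which the reduced Planck
mass is one. Let the moduli start at rest, with potential energy $V_0$, when
the scale factor is $a_0$ and the total energy density is $\rho_0$. Let
$E_\infty$ be the comoving energy of moduli and monopoles once all the moduli
oscillate, with decays switched off. For any number of moduli, any masses and
any amount of radiation,
\begin{equation}
 e^{3R^2/8}\,a_0^3\,(V_0+\rho_{m0})\;\le\;E_\infty\;\le\;
 e^{3R^2/4}\,a_0^3\,\rho_0 . \label{main}
\end{equation}
No averaging or slow-roll approximation enters, and neither exponent can be
improved. After the moduli decay,
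\begin{equation}
 \frac34\,T_f\,\Omega_0\,e^{-3R^2/4}\;\le\;\frac{\rho_m}{s}\;\le\;
 \sqrt{\frac2\pi}\;\frac{T_\Gamma}{e^{3R^2/8}-1}. \label{final}
\end{equation}
Here $\Omega_0=\rho_{m0}/\rho_0$, $T_f$ is the temperature at which entropy
production has ended, and $T_\Gamma$ is a reheat temperature defined in
section~\ref{decays}. The left inequality holds for any decay rates that are
small compared to the masses. The right one assumes that all the moduli
oscillate before any of them decays, and uses the usual averaged equations for
the decays. Its right hand side has no factor of the initial monopole density.

We consider $N$ moduli with masses $m_1\ge\dots\ge m_N>0$ and decay rates
$\Gamma_i$ in a flat expanding universe. As in the high density analysis
of~\cite{bm}, the monopoles have a fixed mass and a conserved number. The
equations of motion are
\begin{align}
 &3H^2=\rho=K+V+\rho_m+\rho_r, \label{fr1}\\
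 &\dot H=-K-\tfrac12(\rho_m+\rho_r+p_r), \label{fr2}\\
 &\ddot\phi_i+(3H+\Gamma_i)\dot\phi_i+m_i^2\phi_i=0, \label{kg}\\
 &\dot\rho_r+3H(\rho_r+p_r)=\textstyle\sum_i\Gamma_i\dot\phi_i^2, \label{rad}
\end{align}
where $K=\frac12\sum_i\dot\phi_i^2$, $V=\frac12\sum_im_i^2\phi_i^2$, and
$E_m=a^3\rho_m$ is constant. The radiation is a thermal plasma with
$0\le p_r\le\rho_r/3$. We write $\rho_i$ for the energy density of one
modulus, and $\rho_\phi=K+V$.

Section II collects the results for low moduli density that we need. In
section III we derive (\ref{main}) and (\ref{final}), and bound $x$ from both
sides. Section IV contains extensions and a discussion of the assumptions.

\section{Low Moduli Density}

We first neglect decays and the effect of the moduli on the expansion. If
$a\propto t^\alpha$, a field that is frozen at early times is
$\phi_i=\phi_{i0}\,u(m_it)$, where
\begin{equation}
 u''+\frac{3\alpha}{z}\,u'+u=0,\qquad u(0)=1,\quad u'(0)=0. \label{bessel}
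\end{equation}
The solution is proportional to $z^{-\nu}J_\nu(z)$ with $\nu=(3\alpha-1)/2$.
In a MD universe $\rho=4/(3t^2)$ and $u=\sin z/z$, so at late times
\begin{equation}
 \rho_i/\rho\to\tfrac38\,\phi_{i0}^2 . \label{lowmd}
\end{equation}
In a radiation dominated (RD) universe $H=h/a^2$ with constant $h$, and
\begin{equation}
 a^3\rho_i\to1.05\;h^{3/2}m_i^{1/2}\phi_{i0}^2 . \label{lowrd}
\end{equation}
These are the standard misalignment abundances.

An oscillating modulus acts as NR matter in any background in which $H$
decreases to zero. Define
$\tilde E_i=a^3(\rho_i+\frac32H\phi_i\dot\phi_i)$. Equation (\ref{kg}) gives
$d\tilde E_i/dt=\frac32\dot Ha^3\phi_i\dot\phi_i$. Since
$m_i|\phi_i\dot\phi_i|\le\rho_i$, we have
$|d\ln\tilde E_i|\le\frac32|dH|/(m_i-\frac32H)$ once $H<2m_i/3$. Therefore
\begin{equation}
 a^3\rho_i=E_i\,[1+O(H/m_i)] \label{adiab}
\end{equation}
with constant $E_i$, and $E_\infty=E_m+\sum_iE_i$.

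\section{High Moduli Density}

At high density the heavy moduli set the expansion rate in which the light
ones roll. The light ones, while frozen, act as vacuum energy. We will not
solve this coupled system, but control it through a single function.

\subsection{An Exact Identity}

Define
\begin{equation}
 X=\sum_i\phi_i^2,\quad q=\tfrac12\dot X,\quad
 I=\sum_i\Big(\phi_i^2+\frac{\dot\phi_i^2}{m_i^2}\Big),\quad
 F=\sum_i\Gamma_i\phi_i\dot\phi_i,\quad Z=4H+q .
\end{equation}
Initially $X=I=R^2$ and $q=0$. Multiplying (\ref{kg}) by $\phi_i$ and summing
gives the virial relation
\begin{equation}
 \dot q+3Hq=2K-2V-F. \label{virial}
\end{equation}
Its time average is the familiar reason that an oscillating field has no
pressure~\cite{turner}. Here we combine it with (\ref{fr1}) and (\ref{fr2})
without averaging. Both $K$ and $V$ drop out,
\begin{equation}
 \dot Z=-6H^2-3Hq-2p_r-F. \label{zdot}
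\end{equation}
The function we need is
\begin{equation}
 P=\tfrac3{16}\,a^3Z^2e^{3X/8}=a^3\rho\Big(1+\frac{q}{4H}\Big)^2e^{3X/8}.
 \label{P}
\end{equation}
Its logarithmic derivative is $3H+\frac34q+2\dot Z/Z$. Using (\ref{zdot}) and
$(3H+\frac34q)Z=12H^2+6Hq+\frac34q^2$, we obtain
\begin{equation}
 \frac{\dot P}{P}=\frac{\frac34q^2-4p_r-2F}{Z}. \label{id}
\end{equation}
Initially $P=e^{3R^2/8}a_0^3\rho_0$. When $H\ll m_N$, $P$ reduces to the
comoving energy $a^3\rho$, because $X\le6H^2/m_N^2$ and $|q|\le3H^2/m_N$.

We now bound the terms in (\ref{id}). Suppose that
$0\le\Gamma_i\le\gamma m_i$ with $\gamma\le1$. The rates may depend on time.
Note that $H$ stays positive, since $\dot H\ge-3H^2$.

First, (\ref{kg}) gives $\dot I=-2\sum_i(3H+\Gamma_i)\dot\phi_i^2/m_i^2$.
Hence $X\le I\le R^2$. By the Cauchy--Schwarz inequality and $V\le3H^2$,
\begin{equation}
 q^2\le2V\sum_i\frac{\dot\phi_i^2}{m_i^2}\le-H\dot I. \label{cs}
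\end{equation}

Second,
\begin{equation}
 |F|\le\gamma\sum_im_i|\phi_i\dot\phi_i|\le\gamma\rho_\phi\le3\gamma H^2.
 \label{fb}
\end{equation}

Third, let $W=q+(2+\frac12\gamma^2)H$. From (\ref{fr1}) and (\ref{fr2}),
$\dot H+3H^2=V+\frac12(\rho_m+\rho_r-p_r)\ge V$. Together with (\ref{virial})
this gives
\begin{equation}
 \dot W+3HW\ge2K-F+\tfrac12\gamma^2V
 \ge\sum_i\big(\dot\phi_i-\tfrac12\Gamma_i\phi_i\big)^2\ge0 . \label{W}
\end{equation}
So $a^3W$ never decreases. It starts positive, and therefore
\begin{equation}
 Z\ge2cH,\qquad c=1-\gamma^2/4 . \label{zb}
\end{equation}

Inserting (\ref{cs}), (\ref{fb}) and (\ref{zb}) in (\ref{id}), and using
$p_r\ge0$, we find $\dot P/P\le-3\dot I/(8c)+3\gamma H/c$. Thus at all times
\begin{equation}
 P\le a_0^3\rho_0\,\exp\Big[\frac38\Big(1+\frac1c\Big)R^2\Big]
 \Big(\frac a{a_0}\Big)^{3\gamma/c}. \label{ceiling}
\end{equation}

\subsection{A Model with Stable Moduli}

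Set $\Gamma_i=0$. Then $a\to\infty$, since $\dot H\ge-3H^2$. Also $H$
decreases to zero. Indeed, if it had a positive limit, friction would bring
every field to rest at the origin, so that $\rho\to0$, a contradiction.
Consequently $P\to E_\infty$, and (\ref{ceiling}) with $\gamma=0$ is the upper
bound in (\ref{main}).

For the lower bound let $f=e^{3X/8}$ and $v=a^3f$. Then $\dot v=\frac34Zv>0$,
and (\ref{id}) becomes
\begin{equation}
 \dot P=\frac{3q^2}{4Z}\,P-p_r\dot v . \label{firstlaw}
\end{equation}
The plasma has constant entropy $S=a^3s$, and obeys $dp_r=s\,dT$ and
$a^3(\rho_r+p_r)=ST$. An integration by parts gives
\begin{equation}
 -\int p_r\,dv=f_0a_0^3p_{r0}-S\int_0^{T_0}f\,dT .
\end{equation}
The initial value of $P$ is $f_0(E_0+a_0^3\rho_{r0})$, where
$E_0=a_0^3(V_0+\rho_{m0})$. Adding the two, we arrive at the sum rule
\begin{equation}
 E_\infty=e^{3R^2/8}E_0+S\int_0^{T_0}\big(e^{3R^2/8}-e^{3X/8}\big)\,dT
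 +\int_{t_0}^\infty\frac{3q^2}{4Z}\,P\,dt . \label{sum}
\end{equation}
Both integrals are non-negative, because $X\le R^2$ and $Z>0$. This proves the
lower bound in (\ref{main}). In particular, since $E_0\ge E_m$,
\begin{equation}
 \sum_iE_i\ge\big(e^{3R^2/8}-1\big)E_m . \label{share}
\end{equation}
The moduli acquire this multiple of the monopole energy however many monopoles
there were to begin with.

The exponent $3/8$ is optimal for every $R$. Take a MD universe with
$H_0\gg m_1$, and $N$ moduli with widely separated masses and
$\phi_{i0}^2=R^2/N$. By (\ref{adiab}), each modulus starts to roll in a
pressureless background. By (\ref{lowmd}), it multiplies the comoving energy
by $1+3R^2/(8N)+O(N^{-2})$. The product tends to $e^{3R^2/8}$ as $N\to\infty$.

The exponent $3/4$ is optimal as well. Take one modulus with $R>1$ and no
other source. Equation (\ref{zb}) says that $X+4\ln a$ never decreases. When
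$X$ first reaches one, we therefore have $a^3\ge a_0^3e^{3(R^2-1)/4}$. At that
time also $H^2\ge m^2/6=H_0^2/R^2$ and $Z\ge2H$. Since $P$ only grows
afterwards,
\begin{equation}
 \frac{E_\infty}{a_0^3\rho_0}\ge\frac{e^{3R^2/4}}{4e^{3/8}R^2}.
\end{equation}
The value $3/4$ agrees with the slow-roll count of $R^2/4$ efolds of the scale
factor~\cite{ps,nflation}. Equation (\ref{main}) shows that no spectrum can do
better, even after slow roll has failed.

\subsection{Starting from Radiation Domination}

When the moduli begin frozen deep in a RD era, the two sides of (\ref{main})
are far apart, and we can do better. In this subsection we take the number
$g_*$ of degrees of freedom to be constant, neglect $\rho_m$ in the Friedmann
equation, and send $a_0\to0$. Write $\rho_r=3H_r^2$ with $H_r=h/a^2$. We will
show that
\begin{equation}
 \frac1{12}\,\frac{V_0\;e^{3R^2/8}}{(m_1^2/4+V_0)^{3/4}}
 \;\le\;\frac{E_\infty}{h^{3/2}}\;\le\;
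 2\,e^{3R^2/4}\sum_im_i^{1/2}\phi_{i0}^2 . \label{rd}
\end{equation}
This extends (\ref{lowrd}) to high density.

Equation (\ref{kg}) integrates to
\begin{equation}
 a^3\dot\phi_i=-m_i^2\int_0^a\phi_i\,\frac{a^2\,da}{H}. \label{int}
\end{equation}
We have $H\ge H_r$. Also $|\phi_i|\le|\phi_{i0}|$, because each term of $I$
decreases separately. Hence
\begin{equation}
 |\dot\phi_i|\le\frac{m_i^2|\phi_{i0}|}{5H_r},\qquad
 |\phi_i-\phi_{i0}|\le\frac{m_i^2|\phi_{i0}|}{20H_r^2}. \label{slow}
\end{equation}

We begin with the upper bound. Equations (\ref{firstlaw}), (\ref{cs}) and
(\ref{zb}), with $I\ge X$ and $p_r=h^2/a^4$, give
\begin{equation}
 \frac{d}{dt}\big(Pe^{3I/8}\big)\le-p_rf\dot v
 =-\frac{h^2}{a}\Big(3Hf^2+\frac12\frac{d(f^2)}{dt}\Big).
\end{equation}
Integrating by parts from $a_0$ to infinity,
\begin{equation}
 E_\infty\le f_0^2E_0+\frac72h^2\int_{a_0}^\infty(f_0^2-f^2)\frac{da}{a^2},
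\end{equation}
and $E_0\to0$ as $a_0\to0$. Now $f_0^2-f^2\le\frac34f_0^2(R^2-X)$. By
(\ref{slow}), $\phi_{i0}^2-\phi_i^2\le\phi_{i0}^2\min(1,a^4/a_i^4)$ with
$a_i^4=10h^2/m_i^2$. The integral of $\min(1,a^4/a_i^4)/a^2$ is $4/(3a_i)$.
Thus $E_\infty\le\frac72h^2f_0^2\sum_i\phi_{i0}^2/a_i$, which gives the upper
bound because $\frac72\cdot10^{-1/4}<2$.

For the lower bound, let $a_*$ be the point at which $H_r^2$ equals
$H_*^2\equiv m_1^2/4+V_0$. For $a\le a_*$, (\ref{slow}) gives
$\phi_i/\phi_{i0}\ge4/5$. Since $\rho_\phi\le V_0$, we also have
$H^2\le\frac43H_r^2$ there. Then (\ref{int}) gives
\begin{equation}
 \frac{\dot\phi_i^2}{m_i^2}\ge\frac{12}{625}\,\frac{m_i^2\phi_{i0}^2}{H_r^2}.
\end{equation}
Integrating $dI/d\ln a=-6\sum_i\dot\phi_i^2/m_i^2$ up to $a_*$, we find that
$X\le I\le R^2-\delta$ for all $a\ge a_*$, where
\begin{equation}
 \delta=\frac{36}{625}\,\frac{V_0}{H_*^2}<0.058 .
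\end{equation}
In the sum rule (\ref{sum}), $S|dT|=4h^2da/a^2$. Keeping only $a\ge a_*$,
\begin{equation}
 E_\infty\ge\frac{4h^2}{a_*}f_0\big(1-e^{-3\delta/8}\big)
 \ge\frac{54}{625}\Big(1-\frac{3\delta}{16}\Big)a_*^3V_0f_0
 \ge\frac1{12}\,a_*^3V_0f_0 .
\end{equation}
Since $a_*^3=(h/H_*)^{3/2}$, this is the lower bound in (\ref{rd}).

\subsection{A Model with Decays}\label{decays}

The bound (\ref{ceiling}) already includes decays, in any order and with any
overlap between the decay of one modulus and the rolling of another.
Gravitational decays have $\Gamma_i\sim m_i^3$, so $\gamma\sim m_1^2$ is at
most about $10^{-8}$ for $m_1<10^{14}$~GeV. We may then drop $\gamma$, and
conclude that once $H\ll m_N$,
\begin{equation}
 \rho_m/\rho\ge\Omega_0\,e^{-3R^2/4}.
\end{equation}
For the plasma, $\rho_r\ge\frac34Ts$. After the temperature $T_f$ the ratio
$\rho_m/s$ is constant, and the left inequality in (\ref{final}) follows.

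For the right inequality we assume $\max_i\Gamma_i\ll m_N$, with constant
rates and constant $g_*$. This is a mild restriction on the spectrum: for
gravitational decays and $m_N\sim10^5$~GeV it allows $m_1$ up to about
$10^{13}$~GeV. The moduli then reach the comoving energies $E_i$ before they
decay, and we can continue with the averaged equations
\begin{equation}
 \rho_i=E_i\,a^{-3}e^{-\Gamma_it},\qquad
 \dot\rho_r+4H\rho_r=\textstyle\sum_i\Gamma_i\rho_i . \label{avg}
\end{equation}
We choose the origin of time so that the solution of (\ref{avg}) starts at
$t=0$ with $a=0$ and $a^4\rho_r=3h^2$.

Let $3\hat H^2=\rho_r+\rho_\phi$ and $U=a^3\hat H^{3/2}$. Both at $t=0$ and
after the decays, $U$ is the same constant multiple of the radiation entropy,
and $U(0)=h^{3/2}$. From (\ref{avg}),
\begin{equation}
 \dot U=\frac{H}{4\hat H^{1/2}}\sum_iE_i\,e^{-\Gamma_it}. \label{udot}
\end{equation}
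The total pressure lies between $0$ and $\rho/3$. Hence
$\frac32\le d(H^{-1})/dt\le2$, and $1/(2t)\le H\le2/(3t)$. Using
$\hat H\le H$ and $\int_0^\infty t^{-1/2}e^{-\Gamma t}dt=\sqrt{\pi/\Gamma}$,
we obtain
\begin{equation}
 U(\infty)=h^{3/2}+\kappa\sum_i\frac{E_i}{\sqrt{\Gamma_i}},\qquad
 \kappa\ge\sqrt{\pi/32}\approx0.313 . \label{add}
\end{equation}
If the monopoles are negligible during the decays, then $\hat H=H$ and also
$\kappa\le\sqrt{\pi/24}\approx0.362$. So the entropies released by the
different moduli add, with a coefficient that is fixed to within $8\%$ for
every spectrum. For one dominant species, the numerical result of~\cite{st}
corresponds to $\kappa\approx0.355$.

Define the effective rate $\bar\Gamma$ by
\begin{equation}
 \bar\Gamma^{-1/2}\sum_iE_i=\sum_iE_i\,\Gamma_i^{-1/2}.
\end{equation}
It lies between the smallest and the largest $\Gamma_i$. Let $T_\Gamma$ be the
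temperature at which $\rho_r=3\bar\Gamma^2$. From $s=4\rho_r/(3T)$ and
$\rho_r\propto T^4$, the final entropy is
\begin{equation}
 a^3s=\frac{4\,\bar\Gamma^{1/2}}{T_\Gamma}\,U(\infty)
 \ge\sqrt{\frac\pi2}\;\frac{\sum_iE_i}{T_\Gamma}. \label{ent}
\end{equation}
Together with (\ref{share}), this gives the right inequality in (\ref{final}).

If the lifetimes are comparable, $T_\Gamma$ is the usual reheat temperature.
Another case of interest is a single modulus much lighter than the rest. In
the limit $m_N/m_{N-1}\to0$, the others act as NR matter while it is still
frozen. Applying (\ref{main}) to this last field gives
$E_\infty\ge e^{3\phi_{N0}^2/8}(E_\infty-E_N)$. Keeping only its term in
(\ref{add}), and using $E_\infty\ge e^{3R^2/8}E_m$, we get
\begin{equation}
 \frac{\rho_m}{s}\le\sqrt{\frac2\pi}\;
 \frac{T_N\;e^{-3R^2/8}}{1-e^{-3\phi_{N0}^2/8}}, \label{gap}
\end{equation}
where $T_N$ is the temperature at which $\rho_r=3\Gamma_N^2$. The heavy moduli
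contribute their full displacement to the exponent, even if they decay long
before the light one.

\subsection{When moduli remove the monopole bound}

We now draw the consequences for monopoles.

\begin{itemize}
\item
The number of volume efolds that the moduli replace is the logarithm of the
entropy ratio, $e^x=U(\infty)/U(0)$. For a RD start with subdominant
monopoles, (\ref{rd}) and (\ref{add}) give
\begin{equation}
 \frac1{39}\,\frac{V_0\;e^{3R^2/8}}{\bar\Gamma^{1/2}(m_1^2/4+V_0)^{3/4}}
 \;\le\;e^x-1\;\le\;
 \frac34\,e^{3R^2/4}\sum_i\Big(\frac{m_i}{\bar\Gamma}\Big)^{1/2}\phi_{i0}^2 .
 \label{x}
\end{equation}
If the heaviest modulus has a displacement of order one, this says that
\begin{equation}
 x=\tfrac12\ln(m_1/\bar\Gamma)+\theta R^2+O\big(\ln(2+R^2)\big),\qquad
 \tfrac38\le\theta\le\tfrac34 . \label{xs}
\end{equation}
The first term is the dilution due to a MD era. The second is missed when the
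era is taken to be exactly MD, and it grows linearly with the number of Planck
displaced moduli.

\item
Nucleosynthesis requires reheating above a few MeV~\cite{bbn}, and we
conservatively take $T_f\ge1$~MeV. By (\ref{obs}) and (\ref{final}), every
acceptable model satisfies
\begin{equation}
 \Omega_0\le5.9\times10^{-7}\,e^{3R^2/4}. \label{nec}
\end{equation}
For $R<4.3$ the right hand side is less than one. A bound on the initial
monopole density then remains, whatever the number, masses and lifetimes of
the moduli.

\item
For $T_\Gamma=10$~MeV and $R>6.7$, the right inequality in (\ref{final})
implies (\ref{obs}). Every initial monopole density is then allowed, even one
that dominates the universe. No single field has to move more than a Planck
distance. For example, take $49$ moduli with $|\phi_{i0}|=1$, one of them much
lighter than the others and with $T_N=10$~MeV. Then (\ref{gap}) gives
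$\rho_m/s<0.27$~eV.

\item
Flux limits on magnetically charged monopoles can be much stronger than
(\ref{obs}); see~\cite{lsw} for a recent account. Each factor of ten in the
limit raises the necessary value of $R^2$ by about $3.1$, and the sufficient
value by about $6.1$.
\end{itemize}

Table~\ref{tab} lists the two bounds for several displacements.

\begin{table}[h]
\begin{tabular}{||c|c|c||}
\hline\hline
$R$ & $\Omega_0$ must be below & $\rho_m/s$ is at most \\
\hline\hline
1 & $1.2\times10^{-6}$ & $1.8\times10^{7}$~eV \\ \hline
2 & $1.2\times10^{-5}$ & $2.3\times10^{6}$~eV \\ \hline
3 & $5.0\times10^{-4}$ & $2.8\times10^{5}$~eV \\ \hline
4 & $0.1$ & $2.0\times10^{4}$~eV \\ \hline
5 & --- & $6.8\times10^{2}$~eV \\ \hline
6 & --- & $11$~eV \\ \hline
7 & --- & $0.084$~eV \\
\hline\hline
\end{tabular}
\caption{The necessary condition (\ref{nec}), and the largest final abundance
for any initial density when $T_\Gamma=10$~MeV.}
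\label{tab}
\end{table}

\section{Discussion}

\begin{itemize}
\item
For one modulus with fixed displacement and $\Gamma=m^3/m_p^2$, (\ref{xs})
gives $x=\ln(m_p/m)+O(1)$. This is the standard single field result, and its
slope is smaller than the $3/2$ estimated in~\cite{bm}. The efolds of moduli
that oscillate at the same time do not add. Two moduli of masses $10^{12}$ and
$10^8$~GeV are assigned $25+39$ efolds in~\cite{bm}, whereas (\ref{x}) gives
$x<32$ for $|\phi_{i0}|\le1$. What does accumulate from field to field is the
squared displacement.

\item
The exponential dilution does not require accelerated expansion. Consider a
continuum of stable moduli, with $\sum_i\phi_{i0}^2$ replaced by
$\sigma\int dm/m$, and no other source. Such towers have scaling solutions
$a\propto t^\alpha$~\cite{stasis}, and we need the relation between $\sigma$
and $\alpha$. For $\alpha>2/3$ the integrals $A=\int_0^\infty zu^2dz$ and
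$B=\int_0^\infty zu'^2dz$ converge. Integrating the derivatives of
$z^2(u^2+u'^2)$ and $zuu'$ with the help of (\ref{bessel}) gives
$A+B=3\alpha B$ and $A-B=(3\alpha-1)/2$. The Friedmann equation is
$3\alpha^2=\sigma(A+B)/2$, so
\begin{equation}
 \sigma=\frac{4\alpha(3\alpha-2)}{3\alpha-1}.
\end{equation}
In each efold of time, $X$ drops by $\sigma$ and $\ln(a^3\rho)$ grows by
$3\alpha-2$. The ratio is
\begin{equation}
 \theta=\frac34-\frac1{4\alpha},
\end{equation}
which covers the whole interval between the two exponents in (\ref{main}).
For $\sigma<2$ the expansion decelerates, and $\theta$ reaches up to $1/2$.
Near that limit, a little over seven decades in mass, with $R^2\approx33$,
lower the monopole share by the factor $2\times10^7$ needed at
$T_\Gamma=10$~MeV. This last count ignores the two ends of the spectrum and is
only an estimate.

\item
The lower bound in (\ref{main}) extends to curved moduli spaces and to flatter
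potentials. Suppose that moduli space is complete and simply connected, with
non-positive sectional curvature. Let $d$ be the geodesic distance from the
minimum of $V$, and put $X=d^2$. By the Hessian comparison
theorem~\cite{petersen}, the Hessian of $X/2$ is at least as large as the
metric. Suppose also that $V/d^2$ does not increase along geodesics leaving
the minimum, so that $d\,\partial_dV\le2V$. For stable moduli, (\ref{virial})
then holds with some $F\le0$. Equation (\ref{W}) with $\gamma=0$ still gives
$Z\ge2H$, and (\ref{sum}) holds with ``$\ge$'' in place of ``$=$''. The lower
bound follows, with $R$ the initial distance, provided that $X\le R^2$
throughout and that the fields settle into a non-degenerate minimum. An
example is $V\propto\tanh^2(d/d_*)$ on the hyperbolic plane. We do not claim
the upper bound in this generality.
\end{itemize}

Our results concern homogeneous moduli released from rest in their zero
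temperature potential. We have left out monopole annihilation, the dependence
of the monopole mass on the moduli, and Hubble induced masses, which can
suppress the oscillations~\cite{linde}. Any baryon asymmetry present
beforehand is diluted together with the monopoles. We have not shown that a
given compactification produces $R\approx7$; that depends on its number of
moduli and on the earlier history. Finally, the interval between $R=4.3$ and
$R=6.7$ comes in part from our two choices of temperature, but mostly from the
two exponents in (\ref{main}). Since both are optimal, the outcome within most
of that interval depends on the spectrum.

\end{document}
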